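\documentclass[12pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}

\newcommand{\bits}{\{0,1\}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\title{Noisy population recovery by random halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noisy population recovery asks for an estimate, to additive error $\epsilon$, of a distribution supported on at most $k$ unknown $n$-bit strings, from samples in which every bit has been flipped with probability $(1-\mu)/2$. De, Saks and Tang~\cite{DST} showed that time polynomial in $n$ and $(k/\epsilon)^{\tilde O(1/\mu^4)}$ suffices.

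We give a short, self-contained proof of their theorem, with the better running time $(2k)^{O(\log(2/\mu))}\cdot\poly(n,1/\epsilon)$.

The robust local inverse of Moitra and Saks, and the interpolating function built from it, are replaced by one observation: erasing a random half of the coordinates shrinks the $\ell_1$ norm of a $k$-sparse function by a factor of at most $k$ on average. A single use of H\"older's inequality then takes us from erasures to bit flips.
\end{abstract}

\section{Introduction}

\subsection{Background and Our Result}

Let $f$ be an unknown distribution on $\bits^n$ whose support has at most $k$ elements, and let $0<\mu\le 1$ be a known parameter. A \emph{noisy sample} of $f$ is produced in two steps:
\begin{itemize}
\item A hidden string $x$ is drawn from $f$.
\item The bits of $x$ are flipped independently, each with probability $(1-\mu)/2$, and the result is revealed.
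\end{itemize}
In \emph{noisy population recovery} we are given $k$, an accuracy $0<\epsilon\le 1/2$, and independent noisy samples. We must produce a list of strings containing every $x$ with $f(x)>\epsilon$, together with an estimate of $f(x)$ to within $\epsilon$ for each $x$ on the list.

Population recovery goes back to Dvir, Rao, Wigderson and Yehudayoff~\cite{DRWY}. In its \emph{lossy} version, bits are erased instead of flipped. After partial results in \cite{DRWY,BIMP}, Moitra and Saks~\cite{MS} solved that version in polynomial time for every constant erasure rate, with no assumption on the support. For bit flips some assumption is needed, as shown by De, O'Donnell and Servedio~\cite{DOS} and by Polyanskiy, Suresh and Wu~\cite{PSW}.

For support size $k$ and fixed $\mu$, Wigderson and Yehudayoff~\cite{WY} obtained time $\poly(k^{\log k},n,1/\epsilon)$. Lovett and Zhang~\cite{LZ} lowered $k^{\log k}$ to $k^{\log\log k}$ by proving a reverse Bonami--Beckner inequality for sparse functions. De, Saks and Tang~\cite{DST} then reached time $\poly((k/\epsilon)^{\tilde O(1/\mu^4)},n)$. Their argument builds on that of \cite{LZ} and uses the main theorem of \cite{MS}, whose proof rests on linear programming duality and complex analysis. The papers \cite{DOS,PSW} sharpen the bound of \cite{MS} by means of the three-lines theorem. We know of no earlier proof of the result of \cite{DST} that avoids an ingredient of this kind.

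We give an elementary proof of the following stronger statement. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
For every $0<\mu\le1$ and $0<\kappa\le 1/2$, noisy population recovery can be solved with probability at least $1-\kappa$ in time
\[
(2k)^{O(\log(2/\mu))}\cdot\poly(n,1/\epsilon)\cdot\log(1/\kappa).
\]
The implied constant and the polynomial do not depend on $\mu$.
\end{theorem}

Since $2k\le k/\epsilon$ and $\log(2/\mu)=O(1/\mu^4)$, this contains Theorem~1.1 of \cite{DST}. For $\mu\le1/2$ the exponent is optimal up to a constant factor (Appendix~\ref{app:lower}). Running time counts arithmetic operations. The proof assumes nothing beyond the inequalities of H\"older and Hoeffding, basic linear algebra, and the two inversion formulas recalled below.

\subsection{Preliminaries}

We identify a string $x\in\bits^n$ with the set $\{i:x_i=1\}$, so that $|x|$ is its Hamming weight. A function $g:\bits^n\to\R$ is \emph{$k$-sparse} if it is nonzero at no more than $k$ points. Norms are unnormalized; for instance $\norm{g}_1=\sum_x|g(x)|$.

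\subsubsection{The noise operator}
Put $p=(1-\mu)/2$, and let $P_x(y)=p^{|x\oplus y|}(1-p)^{n-|x\oplus y|}$ be the probability that the noise turns $x$ into $y$. The noise operator is
\[
(T_\mu g)(y)=\sum_x g(x)P_x(y).
\]
For $U\subseteq[n]$, let $g^U(x)$ equal $g(x)$ if $x\supseteq U$, and $0$ otherwise. We need two computations. The second is a form of an observation of Lovett and Zhang~\cite{LZ}, also used in \cite{DST}.

\begin{proposition}\label{prop:noise}
For every string $x$, function $g$ and set $U$,
\[
\sum_y\sqrt{P_0(y)P_x(y)}=(1-\mu^2)^{|x|/2}
\qquad\text{and}\qquad
\norm{T_\mu g^U}_1\le\mu^{-|U|}\,\norm{T_\mu g}_1 .
\]
\end{proposition}

\begin{proof}
The first sum factors over the coordinates. A coordinate in $x$ contributes $2\sqrt{p(1-p)}=\sqrt{1-\mu^2}$, and any other contributes $1$.

For the second statement, $T_\mu=t^{\otimes n}$, where
\[
t=\begin{pmatrix}1-p&p\\p&1-p\end{pmatrix},\qquad
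t^{-1}=\frac1\mu\begin{pmatrix}1-p&-p\\-p&1-p\end{pmatrix}.
\]
So $T_\mu g^U$ is obtained from $T_\mu g$ by applying $t\cdot\mathrm{diag}(0,1)\cdot t^{-1}$ in each coordinate of $U$. The $\ell_1$ operator norm is the largest absolute column sum, and for these three matrices it is $1$, $1$ and $1/\mu$. Each application therefore multiplies the $\ell_1$ norm by at most $1/\mu$.
\end{proof}

\subsubsection{Fourier and M\"obius inversion}
Define $\widehat g(S)=\sum_x g(x)(-1)^{|x\cap S|}$ and $\zeta g(U)=\sum_{x\supseteq U}g(x)$. With $S$ a uniformly random subset of $[n]$, the standard inversion formulas read
\begin{equation}\label{eq:inversion}
g(x)=\E_S\big[(-1)^{|x\cap S|}\,\widehat g(S)\big],
\qquad
g(x)=\sum_{U\supseteq x}(-1)^{|U\setminus x|}\,\zeta g(U).
\end{equation}

\section{Proof Overview}

Like Lovett and Zhang~\cite{LZ}, we derive the algorithm from an inequality saying that noise cannot wipe out a sparse function.

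\begin{theorem}\label{thm:reverse}
Every $k$-sparse $f:\bits^n\to\R$ satisfies
\[
\norm{T_\mu f}_1\ \ge\ k^{-12-7\log(1/\mu)}\,\norm{f}_\infty .
\]
\end{theorem}

The main new step is the lemma below. Its case $j=0$ is M\"obius inversion. Each further step projects onto a random half of the coordinates. This costs a factor of $k$, and it keeps the function $k$-sparse, so it can be repeated.

\begin{lemma}\label{lem:halving}
Let $g:\bits^n\to\R$ be $k$-sparse, let $j\ge0$ be an integer, and put $\eta=2^{1-j}$. Then
\[
\sum_{U\subseteq[n]}\eta^{|U|}\,|\zeta g(U)|\ \ge\ k^{-j}\,\norm{g}_1 .
\]
\end{lemma}

To prove Theorem~\ref{thm:reverse}, we apply the lemma to $g(x)=f(x)P_x(y)$ for each $y$. Then $\zeta g(U)=(T_\mu f^U)(y)$, which Proposition~\ref{prop:noise} controls. The sum over $U$ leaves a factor exponential in $|x|$ for each $x$ in the support, with a base that tends to $1$ as $\eta\to0$. H\"older's inequality lets us offset it by the overlap $(1-\mu^2)^{|x|/2}$ between $P_0$ and $P_x$. It is enough to take $\eta$ polynomially small in $\mu$, that is, $j=O(\log(2/\mu))$.

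Given a short list that contains the support of $f$, Theorem~\ref{thm:reverse} shows that the probabilities solve a well-conditioned linear system. We build the list one coordinate at a time, as in \cite{DRWY}, and must keep it short by deleting candidates. Deleting those of small estimated probability would require care, because strings deleted earlier bias the later estimates. We instead use a kernel vector of a second-moment matrix, in the spirit of Prony's method. This matrix has rank at most $k$ whatever has been deleted, so errors do not accumulate. To estimate it we need two independent looks at one hidden string. These come from the next claim, a case of the cloning procedure of Brennan, Bresler and Huleihel~\cite[Lemma~5.2]{BBH}.

\begin{claim}\label{clm:clone}
Let $\nu=\mu/2$. A noisy copy $y$ of $x$ with parameter $\mu$ can be converted, without knowing $x$, into two independent noisy copies $y',y''$ of $x$ with parameter $\nu$.
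\end{claim}

\begin{proof}
Independently for each $i$, let $(y'_i,y''_i)$ be $(y_i,y_i)$ with probability $(2+\nu^2)/4$, be $(1-y_i,1-y_i)$ with probability $\nu^2/4$, and be each of $(0,1)$ and $(1,0)$ with probability $(1-\nu^2)/4$. Both bits equal $x_i$ with probability $\frac{1+\mu}{4}+\frac{\nu^2}{4}=(\frac{1+\nu}2)^2$. Each of the two unequal pairs has probability $\frac{1+\nu}2\cdot\frac{1-\nu}2$. This is the required product distribution.
\end{proof}

The plan of playing slow exponential growth in $|x|$ against decay at rate $\mu^2$, with M\"obius inversion supplying the former, is due to De, Saks and Tang~\cite{DST}. The two proofs differ as follows.
\begin{itemize}
\item They obtain slow growth by constructing an interpolating function on a downset, out of attenuated AND functions and the robust local inverse of \cite{MS}. Here Lemma~\ref{lem:halving} does this work. A loss of the same shape, $k^{\log r}$ on a Hamming ball of radius $r$, appears in \cite{LZ}; ours has no dependence on a radius.
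\item Following \cite{LZ}, they obtain decay by splitting the support into near and far points and building a filter against the far ones. Here decay comes from H\"older's inequality, with no splitting or truncation.
\item They cite a reduction to the case of known support. Section~\ref{sec:main} treats unknown support directly.
\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By Claim~\ref{clm:clone} we may assume that samples arrive as pairs $(y',y'')$. In this section $P_x$ refers to noise with parameter $\nu=\mu/2$. Set
\[
c=\lceil 12+7\log(1/\nu)\rceil,\qquad
\sigma=(2k)^{-2c-3},\qquad
\delta=\frac{\epsilon\sigma^3}{20k},\qquad
\tau=\frac{8\delta}{\sigma^2}.
\]
Note that $\delta\le\sigma/4$ and $\tau\le\epsilon$. Let $f_i$ be the distribution of the first $i$ bits under $f$. It is $k$-sparse, and truncating our samples gives samples for $f_i$.

Fix $i$ and a nonempty list $X\subseteq\bits^i$ of size $m\le2k$. Put $Q=\sum_{u\in X}P_u$, and for $x,y\in\bits^i$ define the probability vectors
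\[
\pi(y)=\big(P_u(y)/Q(y)\big)_{u\in X},\qquad a(x)=\E_{y\sim P_x}\,\pi(y).
\]
Let $A$ be the $m\times m$ matrix with columns $a(u)$, $u\in X$, and let
\begin{align*}
b&=\E\,\pi(y')=\sum_x f_i(x)\,a(x),\\
G&=\E\,\pi(y')\pi(y'')^{\top}=\sum_x f_i(x)\,a(x)a(x)^{\top}.
\end{align*}
The last equality holds because $y'$ and $y''$ are independent given $x$.

Every entry of $A$, $b$ and $G$ is the mean of a $[0,1]$-valued variable that we can sample; for $A$ we simulate the noise ourselves. Whenever these objects are needed, we estimate their entries to within $\delta/(2k)$ from fresh samples, keeping the estimate of $G$ symmetric. The estimates $\tilde A,\tilde b,\tilde G$ then have error at most $\delta$ in the Euclidean (operator) norm. We assume for now that all estimates succeed.

\begin{claim}\label{clm:cond}
$A$ is symmetric, and $\norm{Az}_\infty\ge\sigma\norm{z}_2$ for all $z\in\R^X$.
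\end{claim}

\begin{proof}
We have $A_{uv}=\sum_y P_u(y)P_v(y)/Q(y)$. View $z$ as an $m$-sparse function on $\bits^i$. Since $\sum_yQ(y)=m$, Cauchy--Schwarz and Theorem~\ref{thm:reverse} give
\[
z^{\top}Az=\sum_y\frac{(T_\nu z)(y)^2}{Q(y)}\ \ge\ \frac{\norm{T_\nu z}_1^2}{m}\ \ge\ m^{-2c-1}\norm{z}_\infty^2 .
\]
Also $z^{\top}Az\le m\norm{z}_\infty\norm{Az}_\infty$. Hence $\norm{Az}_\infty\ge m^{-2c-2}\norm{z}_\infty\ge\sigma\norm{z}_2$.
\end{proof}

\begin{claim}\label{clm:delete}
If $m>k$, then from $\tilde A$ and $\tilde G$ we can find $u\in X$ with $f_i(u)\le\tau$.
\end{claim}

\begin{proof}
The matrix $G$ has rank at most $k<m$, so $\tilde G-\delta I$ is not positive definite. Symmetric Gaussian elimination therefore finds $z\neq0$ with $z^{\top}\tilde Gz\le\delta\norm{z}_2^2$. Choose $u$ to maximize $|(\tilde Az)_u|$.

For the analysis, scale $z$ so that $\norm{z}_2=1$. By Claim~\ref{clm:cond},
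\[
|\langle a(u),z\rangle|=|(Az)_u|\ge\norm{Az}_\infty-2\delta\ge\sigma/2 .
\]
It follows that
\[
f_i(u)\cdot\frac{\sigma^2}{4}\ \le\ \sum_x f_i(x)\langle a(x),z\rangle^2=z^{\top}Gz\ \le\ 2\delta .\qedhere
\]
\end{proof}

The algorithm starts with the list $X$ that holds only the empty string.
\begin{itemize}
\item For $i=1,\dots,n$: replace $X$ by $X\times\bits$. Then, while $|X|>k$, delete the string found by Claim~\ref{clm:delete}.
\item For the final list $X$, output $X$ and the vector of estimates $h=\tilde A^{-1}\tilde b$.
\end{itemize}
The list never has more than $2k$ elements. If $x$ is missing from the final list, then some prefix of $x$ was deleted, so $f(x)\le\tau\le\epsilon$. The missing strings thus have total probability at most $k\tau$. Writing $f_X$ for the restriction of $f$ to $X$, we get
\[
\norm{b-Af_X}_2=\Big\Vert\sum_{x\notin X}f(x)\,a(x)\Big\Vert_2\le k\tau .
\]
By Claim~\ref{clm:cond}, $\norm{\tilde Az}_2\ge(\sigma/2)\norm{z}_2$ for all $z$. So $\tilde A$ is invertible, and
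\[
\norm{h-f_X}_2\le\frac2\sigma\,\norm{\tilde b-\tilde Af_X}_2\le\frac2\sigma\,(2\delta+k\tau)\le\frac{20k\delta}{\sigma^3}=\epsilon .
\]

There are at most $nk$ deletions, so $O(nk^3)$ entries are estimated in all. By Hoeffding's inequality and a union bound, $O(k^2\delta^{-2}\log(nk/\kappa))$ samples per entry make all estimates succeed with probability at least $1-\kappa$. Computing $\pi(y)$ takes $O(nk)$ operations, and the linear algebra takes $O(k^3)$ per step. As $1/\delta=(2k)^{O(\log(2/\mu))}/\epsilon$, Theorem~\ref{thm:main} follows. \qed

\section{Proof of Theorem~\ref{thm:reverse}}

Here is the statement again.

\begin{theorem*}
Every $k$-sparse $f:\bits^n\to\R$ satisfies $\norm{T_\mu f}_1\ge k^{-12-7\log(1/\mu)}\norm{f}_\infty$.
\end{theorem*}

\begin{proof}
We may assume $f\ne0$. Since $T_\mu$ commutes with translations of the cube, we may translate and scale so that $f(0)=\norm{f}_\infty=1$. Let $X$ be the support of $f$. Let $j$ be the least integer for which $\eta=2^{1-j}$ satisfies $\eta^2\le\mu^7/27$. Then $j>0$ and $2j<9+7\log(1/\mu)$.

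Fix $y$, and apply Lemma~\ref{lem:halving} to $g(x)=f(x)P_x(y)$. Here $\norm{g}_1\ge P_0(y)$ and $\zeta g(U)=(T_\mu f^U)(y)$. Using the subadditivity of $s\mapsto s^{2/3}$, we get
\begin{equation}\label{eq:pointwise}
k^{-2j/3}P_0(y)^{2/3}\le\sum_U\eta^{2|U|/3}\,|(T_\mu f^U)(y)|^{2/3}.
\end{equation}
Since $|f|\le1$ and $s\mapsto s^{1/3}$ is subadditive, we also have
\[
|(T_\mu f^U)(y)|^{1/3}\le\sum_{x\in X:\ x\supseteq U}P_x(y)^{1/3}.
\]
Use this on one of the two factors $|(T_\mu f^U)(y)|^{1/3}$ in each term of \eqref{eq:pointwise}, multiply by $P_0(y)^{1/3}$, and sum over $y$. This gives
\[
k^{-2j/3}\le\sum_{x\in X}\sum_{U\subseteq x}\eta^{2|U|/3}\sum_y\big(P_0(y)P_x(y)\big)^{1/3}\,|(T_\mu f^U)(y)|^{1/3}.
\]
By H\"older's inequality with exponents $3/2$ and $3$, and then Proposition~\ref{prop:noise}, the sum over $y$ is at most
\[
\Big(\sum_y\sqrt{P_0(y)P_x(y)}\Big)^{2/3}\norm{T_\mu f^U}_1^{1/3}
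\le(1-\mu^2)^{|x|/3}\,\mu^{-|U|/3}\,\norm{T_\mu f}_1^{1/3}.
\]
The binomial theorem evaluates the sum over $U$, and we arrive at
\[
k^{-2j/3}\le\norm{T_\mu f}_1^{1/3}\sum_{x\in X}\Big[\big(1+(\eta^2/\mu)^{1/3}\big)(1-\mu^2)^{1/3}\Big]^{|x|}.
\]
By the choice of $\eta$, the expression in square brackets is at most $(1+\mu^2/3)\,e^{-\mu^2/3}\le1$. So the sum is at most $k$, and $\norm{T_\mu f}_1\ge k^{-2j-3}\ge k^{-12-7\log(1/\mu)}$.
\end{proof}

\section{Proof of Lemma~\ref{lem:halving}}

Write $\Lambda_j(g)=\sum_U2^{(1-j)|U|}|\zeta g(U)|$. In this notation the lemma is as follows.

\begin{lemma*}
If $g$ is $k$-sparse and $j\ge0$ is an integer, then $\Lambda_j(g)\ge k^{-j}\norm{g}_1$.
\end{lemma*}

\begin{proof}
We use induction on $j$. The second formula in \eqref{eq:inversion} gives
\[
\norm{g}_1\le\sum_x\sum_{U\supseteq x}|\zeta g(U)|=\Lambda_0(g).
\]

For the inductive step, let $S\subseteq[n]$ be uniformly random, and define the projection
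\[
g_S(w)=\sum_{x:\ x\cap S=w}g(x),\qquad w\subseteq[n].
\]
It is again $k$-sparse. Moreover $\zeta g_S(U)$ equals $\zeta g(U)$ when $U\subseteq S$, which happens with probability $2^{-|U|}$, and is $0$ otherwise. Hence
\[
\Lambda_{j+1}(g)=\E_S\,\Lambda_j(g_S)\ \ge\ k^{-j}\,\E_S\norm{g_S}_1 .
\]
Finally, $\widehat g(S)=\sum_w(-1)^{|w|}g_S(w)$, so the first formula in \eqref{eq:inversion} gives
\[
\E_S\norm{g_S}_1\ \ge\ \E_S|\widehat g(S)|\ \ge\ \norm{g}_\infty\ \ge\ \norm{g}_1/k .\qedhere
\]
\end{proof}

\appendix
\section{Optimality of the exponent}\label{app:lower}

The standard parity example gives a matching lower bound; it is not needed for Theorem~\ref{thm:main}. Let $k=2^{n-1}$ and $\epsilon=1/(3k)$. Let $f$ and $f'$ be uniform on the strings of even and of odd weight, respectively. No output is correct for both.

The difference $f(x)-f'(x)=(-1)^{|x|}/k$ is an eigenfunction of $T_\mu$ with eigenvalue $\mu^n$. So $T_\mu f$ and $T_\mu f'$ are at total variation distance $\mu^n$. An algorithm that succeeds with probability $2/3$ therefore needs at least $\mu^{-n}/3\ge k^{\log(1/\mu)}/3$ samples. For these parameters, Theorem~\ref{thm:main} gives time $(2k)^{O(\log(2/\mu))}$.

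\end{document}
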